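\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Sets}{\mathsf{Set}}
\newcommand{\CHs}{\mathsf{CHaus}}
\newcommand{\pCalg}{\mathsf{pC^*alg}_1}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\D}{\bigcirc}

\title{Piecewise C*-algebras as sheaves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Piecewise C*-algebras; sheaf conditions; functional calculus}

\begin{document}

\begin{abstract}
Flori and Fritz identified the piecewise C*-algebras of van den Berg and Heunen with those sheaves $\CHs\to\Sets$ that satisfy an injectivity condition. Their proof goes through the codensity of the unit square and a representability theorem for sheaves. We give a direct proof which needs neither. Every section of such a sheaf over $X$ defines a homomorphism on $C(X)$, and one application of functoriality shows that its kernel is closed. The quotients are the commutative pieces of the algebra.

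A separate short argument, based on majority voting in a $3\times3$ table, shows that every sheaf satisfies the injectivity condition. This answers a question of Flori and Fritz: piecewise C*-algebras and sheaves form equivalent categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Commuting normal elements of a C*-algebra $A$ can be substituted into continuous functions. All of this calculus is recorded by the functor which sends a compact Hausdorff space $X$ to the set of $*$-homomorphisms $C(X)\to A$. In quantum mechanics, these are the measurements with outcomes in $X$. How much algebra does such a functor contain, and how can one recognize it?

Flori and Fritz~\cite{FF} answered this in terms of piecewise C*-algebras~\cite{BH}, in which only commuting elements can be added and multiplied. Their main result~\cite[Theorem~4.5]{FF} embeds these algebras fully faithfully into a category of sheaves $F:\CHs\to\Sets$. The essential image consists of the sheaves for which the map induced by the two projections,
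\begin{equation}\label{inj}
F(\D\times\D)\longrightarrow F(\D)\times F(\D),
\end{equation}
is injective, where $\D$ is the closed unit disk. Our purpose is to give an elementary proof of this theorem.

\subsection*{Summary and structure of this paper}

Section~\ref{functors} attaches a functor to every piecewise C*-algebra and proves full faithfulness. Section~\ref{sheaves} checks that these functors are sheaves, and spells out the sheaf condition for points, embeddings and products. No other instance of it is needed afterwards. Section~\ref{algebras} builds an algebra from a sheaf and completes the proof of the result of Flori and Fritz, which is our Theorem~\ref{main}. The key step is Lemma~\ref{range}.

Section~\ref{automatic} is not needed for that proof. It shows that~\eqref{inj} is injective for every sheaf, which settles~\cite[Problem~4.8]{FF}.

One point about the definition needs care. As in~\cite{BH}, pairwise commuting elements are understood to generate a \emph{smallest} commutative subalgebra. This is stated there as a consequence of the axioms, but it has to be part of them: Remark~\ref{smallest} shows that the theorem holds for no larger class of algebras.

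\subsection*{Relation to earlier work}

The only earlier proof that we know of is the original one. It obtains the commutative subalgebras by showing that a subfunctor generated by one section is representable~\cite[Proposition~3.42]{FF}. This rests on~\cite[Lemma~3.41]{FF}, where preservation of products and equalizers is verified in order to apply the representable functor theorem. That verification uses colimits of compactly generated spaces, a lemma on products of directed cones, and Isbell's theorem that the square is codense in $\CHs$~\cite[Lemmas~3.25 and~3.8]{FF}. Codensity also enters the proof of fullness. We use none of these results. The commutative subalgebras arise instead as quotients of $C(X)$ by closed ideals.

We retain from~\cite{FF} the cones of Lemma~\ref{cones}, in particular the idea of gluing along pairs of coordinates, and the arguments for Lemma~\ref{SW} and Proposition~\ref{issheaf}. Proposition~\ref{ff} is a variant of the colimit theorem of~\cite{BH}. Treating the sum of a uniformly convergent series as an algebraic operation, as we do in Lemma~\ref{range}, is an idea of Isbell~\cite{Isbell}; see also~\cite{MR}. For measurements with finitely many outcomes, related functorial descriptions of effect algebras and Boolean algebras appear in~\cite{SU,Jenca,Fritz}.

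\subsection*{Notation and terminology}

All C*-algebras, subalgebras and $*$-homomorphisms are unital, and the zero algebra is allowed. The letters $W,X,Y,Z$ denote objects of the category $\CHs$ of compact Hausdorff spaces and continuous maps, and $\mathbf 1$ is the one-point space. For $r>0$, let $\D_r\subseteq\Cl$ be the closed disk of radius $r$ around $0$, with coordinate function $z\in C(\D_r)$. A \emph{polydisk} is a product $\prod_{i\in I}\D_{r_i}$ over any set $I$, with coordinate functions $z_i$.

Given a functor $F:\CHs\to\Sets$, we call the elements of $F(X)$ \emph{sections} and abbreviate $F(g)(\alpha)$ to $g_*\alpha$. The images of a section under product projections are its \emph{marginals}.

Apart from Urysohn's lemma, we use the following textbook facts; see~\cite{Murphy} for those on C*-algebras.
\begin{itemize}
\item Gelfand duality: $X\mapsto C(X)$ is a dual equivalence between $\CHs$ and commutative C*-algebras.
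\item Stone--Weierstrass: a closed $*$-subalgebra of $C(X)$ which separates points is all of $C(X)$.
\item Every $*$-homomorphism of C*-algebras is continuous, and the quotient of a C*-algebra by a closed $*$-ideal is a C*-algebra in the quotient norm.
\end{itemize}

\section{Piecewise C*-algebras as functors $\CHs\to\Sets$}
\label{functors}

We begin with the part of the theorem that involves no sheaf conditions.

\begin{definition}[\cite{BH}]\label{pdef}
Let $A$ be a set with a reflexive symmetric relation called \emph{commutation}, a sum and a product defined on commuting pairs, a multiplication by complex scalars, an involution, a norm $A\to\mathbb R$, and elements $0,1$. A \emph{commutative subalgebra} is a set of pairwise commuting elements which these data make into a commutative C*-algebra. We call $A$ a \emph{piecewise C*-algebra} if every set $S$ of pairwise commuting elements lies in a smallest commutative subalgebra $\langle S\rangle$.

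A \emph{piecewise $*$-homomorphism} is a map preserving commutation, sums and products of commuting pairs, scalar multiples, the involution and $1$. The resulting category is $\pCalg$.
\end{definition}

For $A\in\pCalg$, let $X(A)$ be the set of piecewise $*$-homomorphisms $\alpha:C(X)\to A$. We obtain a functor $-(A):\CHs\to\Sets$ by letting $g:X\to Y$ act as
\begin{equation}\label{action}
(g_*\alpha)(f)=\alpha(f\circ g).
\end{equation}
A piecewise $*$-homomorphism $A\to B$ induces a natural transformation $-(A)\to-(B)$ by composition.

\begin{lemma}\label{SW}
If $S\subseteq C(X)$ separates points, then every $\alpha\in X(A)$ takes values in $\langle\alpha(S)\rangle$ and is determined by its restriction to $S$.
\end{lemma}

\begin{proof}
The values of $\alpha$ commute pairwise, so $\alpha$ is an ordinary $*$-homomorphism into a commutative subalgebra $B$. The subalgebra $\langle\alpha(S)\rangle$ lies in $B$ by minimality, and is closed in $B$ by completeness. Its preimage is therefore $C(X)$, by Stone--Weierstrass. Two elements of $X(A)$ which agree on $S$ are thus $*$-homomorphisms into the same C*-algebra, and they coincide by Stone--Weierstrass again.
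\end{proof}

\begin{proposition}\label{ff}
The functor $A\mapsto-(A)$ is fully faithful.
\end{proposition}

\begin{proof}
A map $\zeta:A\to B$ induces a given natural transformation $\eta:-(A)\to-(B)$ precisely when
\[
\zeta(\alpha(f))=\eta(\alpha)(f)\qquad\text{for all }X,\ \alpha\in X(A),\ f\in C(X).
\]
This prescription is consistent. Indeed, suppose $\alpha(f)=\alpha'(f')$, and regard $f$ and $f'$ as maps into a common disk. Then $f_*\alpha=f'_*\alpha'$ by Lemma~\ref{SW}, and naturality gives
\[
\eta(\alpha)(f)=\eta(f_*\alpha)(z)=\eta(f'_*\alpha')(z)=\eta(\alpha')(f').
\]
By Gelfand duality, any two commuting elements of $A$ lie in the range of a single $\alpha$. Hence the prescription defines a unique map on all of $A$. It is a piecewise $*$-homomorphism because each $\zeta\circ\alpha=\eta(\alpha)$ is one.
\end{proof}

\section{Piecewise C*-algebras as sheaves $\CHs\to\Sets$}
\label{sheaves}

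We now recall the notion of sheaf and verify it for the functors $-(A)$.

\begin{definition}[\cite{FF}]
A \emph{cone} is a set-indexed family $\{f_i:X\to Y_i\}_{i\in I}$ in $\CHs$. For a functor $F:\CHs\to\Sets$, sections $\beta_i\in F(Y_i)$ are \emph{compatible} if $g_*\beta_i=h_*\beta_j$ whenever $g:Y_i\to Z$ and $h:Y_j\to Z$ satisfy $gf_i=hf_j$. The \emph{sheaf condition} says that each compatible family equals $((f_i)_*\alpha)_{i\in I}$ for exactly one $\alpha\in F(X)$. The cone is
\begin{itemize}
\item \emph{effective-monic} if all functors $\CHs(W,-)$ satisfy the sheaf condition on it;
\item \emph{directed} if each $Y_i$ admits a point-separating cone $\{g_i^j:Y_i\to Z_i^j\}_j$ such that any two composites $g_i^jf_i$ and $g_{i'}^{j'}f_{i'}$ factor through a common $f_k$.
\end{itemize}
A \emph{sheaf} is a functor satisfying the sheaf condition on every directed effective-monic cone. Sheaves and natural transformations form the category $\Sh(\CHs)$.
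\end{definition}

\begin{proposition}\label{issheaf}
For $A\in\pCalg$, the functor $-(A)$ is a sheaf for which~\eqref{inj} is injective.
\end{proposition}

\begin{proof}
The injectivity is Lemma~\ref{SW} for the two coordinates on $\D\times\D$.

Let $\beta_i\in Y_i(A)$ be compatible on a directed effective-monic cone. If $g_i^jf_i=hf_k$, then $\beta_i(u\circ g_i^j)=\beta_k(u\circ h)$ for all $u\in C(Z_i^j)$. So any two elements of the form $\beta_i(u\circ g_i^j)$ lie in the range of one $\beta_k$, and hence commute. Together they generate a commutative subalgebra $B\cong C(W)$, which contains the range of every $\beta_i$ by Lemma~\ref{SW}. Since $-(B)\cong\CHs(W,-)$ and the cone is effective-monic, the family comes from an element of $X(B)\subseteq X(A)$.

Taking $W=\mathbf 1$ in the definition of effective-monic shows that the $f_i$ separate points. So do the functions $u\circ f_i$ with $u\in C(Y_i)$, and uniqueness follows from Lemma~\ref{SW}.
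\end{proof}

\subsection*{Points, embeddings and products}

The following lemma is all that we need to know about a general sheaf.

\begin{lemma}\label{cones}
Let $F$ be a sheaf.
\begin{enumerate}
\item[(a)] $F(\mathbf 1)$ has exactly one element.
\item[(b)] If $e:X\to Y$ is injective, then so is $e_*$. Its image consists of those $\gamma\in F(Y)$ with $g_*\gamma=h_*\gamma$ for all $g,h:Y\to Z$ such that $ge=he$.
\item[(c)] Let $(Y_i)_{i\in I}$ be nonempty spaces and $\alpha_i\in F(Y_i)$. For each unordered pair $i\ne j$, let $\alpha_{ij}\in F(Y_i\times Y_j)$ have marginals $\alpha_i$ and $\alpha_j$. Then exactly one section in $F(\prod_iY_i)$ has all the $\alpha_i$ and $\alpha_{ij}$ as its marginals.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are the sheaf conditions on the empty cone at $\mathbf 1$ and on the cone $\{e\}$. Both cones are trivially directed. The first is effective-monic since $\mathbf 1$ is terminal. The second is effective-monic since $e$ is a closed embedding and Urysohn's lemma forces a compatible map $W\to Y$ to land in $e(X)$.

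For (c), put $Y_s=\prod_{i\in s}Y_i$, and consider the cone of projections $p_s:Y_I\to Y_s$ for $s\subseteq I$ with $|s|\le2$. It is directed, as witnessed by the coordinate projections on each $Y_s$. Choose base points in the $Y_i$, and let $\pi_s:Y_I\to Y_I$ reset the coordinates outside $s$ to the base points. If $q=gp_s=hp_t$, then $q=q\pi_s\pi_t=q\pi_{s\cap t}$, so $g$ and $h$ are composites of one map on $Y_{s\cap t}$ with the projections. Hence, for any functor, a family $(\beta_s)$ is compatible precisely when $\beta_t$ is the marginal of $\beta_s$ for all $t\subseteq s$. For $\CHs(W,-)$ such a family amounts to a family of maps $W\to Y_i$, so the cone is effective-monic. For $F$ it amounts, by (a), to the data in (c).
\end{proof}

\section{Sheaves $\CHs\to\Sets$ as piecewise C*-algebras}
\label{algebras}

In this section, we fix a sheaf $F$ for which~\eqref{inj} is injective, and construct its algebra.

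\subsection*{Sections as commuting families}

By Lemma~\ref{cones}(b), we may regard $F(\D_r)$ as a subset of $F(\D_s)$ for $r\le s$. Put
\[
A:=\bigcup_{r>0}F(\D_r),\qquad \|a\|:=\inf\{\,r>0\mid a\in F(\D_r)\,\}.
\]
A function $f\in C(X)$ is a map into any sufficiently large disk. So a section $\alpha\in F(X)$ defines a map
\[
C(X)\longrightarrow A,\qquad f\longmapsto\alpha(f):=f_*\alpha,
\]
and~\eqref{action} holds by functoriality. We declare two elements of $A$ to \emph{commute} if they lie in the range of a single section. This relation is symmetric, and it is reflexive because $a=a(z)$ for $a\in F(\D_r)$.

Let $\rho_r:\Cl\to\D_r$ be the radial retraction. Since it is the identity on $\D_r$, functoriality lets us truncate functions:
\begin{equation}\label{trunc}
\alpha(f)\in F(\D_r)\quad\Longrightarrow\quad\alpha(f)=\alpha(\rho_r\circ f).
\end{equation}

\begin{lemma}\label{families}
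\begin{enumerate}
\item[(a)] If $S\subseteq C(X)$ separates points, then $\alpha\in F(X)$ is determined by the values $\alpha(f)$ for $f\in S$.
\item[(b)] If the elements $a_i\in F(\D_{r_i})$ commute pairwise, then there is $\gamma\in F(\prod_i\D_{r_i})$ with $\gamma(z_i)=a_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions in $S$ embed $X$ into a polydisk. By Lemma~\ref{cones}(b) and (c), $\alpha$ is determined by the marginals of its image in one and two variables. The former are the $\alpha(f)$. They determine the latter by the injectivity of~\eqref{inj}, after rescaling the disks.

(b) For each pair $i\ne j$, write $a_i=\alpha(f)$ and $a_j=\alpha(g)$. By~\eqref{trunc}, the section $(\rho_{r_i}f,\rho_{r_j}g)_*\alpha\in F(\D_{r_i}\times\D_{r_j})$ has marginals $a_i$ and $a_j$. Now apply Lemma~\ref{cones}(c).
\end{proof}

\subsection*{Sections as homomorphisms}

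We define the operations on $A$ by requiring every section to preserve them:
\begin{gather*}
\alpha(f)+\alpha(g):=\alpha(f+g),\qquad \alpha(f)\,\alpha(g):=\alpha(fg),\\
\lambda\,\alpha(f):=\alpha(\lambda f),\qquad \alpha(f)^*:=\alpha(\bar f),\qquad 0:=\alpha(0),\qquad 1:=\alpha(1).
\end{gather*}
These are well defined. For large $r$, the section $(f,g)_*\alpha\in F(\D_r\times\D_r)$ depends only on the elements $\alpha(f)$ and $\alpha(g)$, by Lemma~\ref{families}(a). The first four right-hand sides are its values on $z_1+z_2$, $z_1z_2$, $\lambda z_1$ and $\bar z_1$. The last two do not depend on $\alpha$ by Lemma~\ref{cones}(a), since constant functions factor through $\mathbf 1$.

\begin{lemma}\label{range}
The range of every $\alpha\in F(X)$ is a commutative subalgebra of $A$.
\end{lemma}

\begin{proof}
Since $\alpha$ preserves the operations, its range is a $*$-algebra, namely the quotient of $C(X)$ by the $*$-ideal $J=\{f\mid\alpha(f)=0\}$. For $a$ in the range, \eqref{trunc} gives
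\[
\|a\|=\inf\{\,\|f\|\mid\alpha(f)=a\,\},
\]
which is the quotient norm. It remains to show that $J$ is closed, or equivalently that $\sum_nf_n\in J$ whenever $f_n\in J$ and $\sum_n\|f_n\|<\infty$.

Choose summable radii $r_n>\|f_n\|$, and consider the two maps $f=(f_n)_n$ and $0$ from $X$ to the polydisk $\prod_n\D_{r_n}$. The sections $f_*\alpha$ and $0_*\alpha$ both take the value $0$ on every coordinate, so they are equal by Lemma~\ref{families}(a). The function $\sum_nz_n$ is continuous on this polydisk, and evaluating both sections on it gives $\alpha(\sum_nf_n)=\alpha(0)=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.5]{FF}}]\label{main}
The assignment $A\mapsto-(A)$ is a fully faithful functor $\pCalg\to\Sh(\CHs)$. A sheaf belongs to its essential image if and only if~\eqref{inj} is injective.
\end{theorem}

\begin{proof}
By Propositions~\ref{ff} and~\ref{issheaf}, it suffices to show, for $F$ and $A$ as above, that $A\in\pCalg$ and $F\cong-(A)$.

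For a set $S\subseteq A$ of pairwise commuting elements, Lemma~\ref{families} gives a unique section $\gamma_S$ over $\prod_{a\in S}\D_{\|a\|+1}$ with $\gamma_S(z_a)=a$. By Lemma~\ref{range}, its range $R_S$ is a commutative subalgebra containing $S$. If $B\supseteq S$ is another one, then $\gamma_S$ is a marginal of $\gamma_B$ by uniqueness. So $\gamma_S$ is a $*$-homomorphism into $R_B$ which takes the coordinates into the closed subalgebra $B$, and $R_S\subseteq B$ by Stone--Weierstrass. Thus $A\in\pCalg$.

Regarding sections as homomorphisms gives maps $F(X)\to X(A)$, which are natural by~\eqref{action} and injective by Lemma~\ref{families}(a). To prove surjectivity, let $\varphi\in X(A)$. Choose radii $r_f>\max(\|f\|,\|\varphi(f)\|)$, and consider the embedding
\[
e:X\longrightarrow P:=\prod_{f\in C(X)}\D_{r_f},\qquad z_f\circ e=f.
\]
The $\varphi(f)$ commute pairwise, so Lemma~\ref{families}(b) gives $\gamma\in F(P)$ with $\gamma(z_f)=\varphi(f)$. As an element of $P(A)$, this $\gamma$ equals $e_*\varphi$ by Lemma~\ref{SW}. Hence any $g,h:P\to Z$ with $ge=he$ satisfy $g_*\gamma=h_*\gamma$ in $Z(A)$, and therefore in $F(Z)$. By Lemma~\ref{cones}(b), we have $\gamma=e_*\alpha$ for some $\alpha\in F(X)$. Then $\alpha(f)=\gamma(z_f)=\varphi(f)$ for all $f$.
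\end{proof}

The representability criterion on which the original proof rests is now a consequence. If~\eqref{inj} is bijective, then all elements of $A$ commute, so that $A\cong C(W)$ and $F\cong\CHs(W,-)$ for some $W$.

\begin{remark}\label{smallest}
The axiom as printed in~\cite{BH,FF} only asks that pairwise commuting elements lie in \emph{some} commutative subalgebra. The existence of a smallest one is asserted directly after the definition in~\cite{BH}. It is used tacitly in~\cite{FF} when functional calculus is extended to piecewise C*-algebras. However, it does not follow from the printed axiom, and the theorem is false without it.

To see this, glue two copies of $C([0,1])$ along the polynomials to get $A$, and along the constants to get $A'$. In both cases, let two elements commute if they lie in a common copy. Both satisfy the printed axiom, and every piecewise $*$-homomorphism from $C(X)$ lands in one copy. A C*-subalgebra of $C([0,1])$ consisting of polynomials contains only constants. So the quotient map $A'\to A$ induces an isomorphism $-(A')\cong-(A)$ although it is not injective, which rules out full faithfulness.

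Nothing is lost by our reading. Suppose that the theorem holds for some class of algebras which satisfy the printed axiom and include those of Definition~\ref{pdef}. For $A$ in this class, our construction gives $A'\in\pCalg$ with $-(A)\cong-(A')$. Then $A\cong A'$ by full faithfulness, so $A$ satisfies Definition~\ref{pdef} as well.
\end{remark}

\section{Is the injectivity condition automatic?}
\label{automatic}

In physical terms, the injectivity of~\eqref{inj} says that two measurements have at most one joint measurement. In this section, we derive it from Lemma~\ref{cones}(c) alone.

\begin{theorem}\label{auto}
The map~\eqref{inj} is injective for every sheaf $F$.
\end{theorem}

The proof computes one section in two ways, as in the Eckmann--Hilton argument~\cite{EH}. It exploits the fact that majority votes by rows and by columns of a table can disagree, which is familiar from the Ostrogorski paradox~\cite{RD}.

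\begin{proof}
There is a continuous map $m:\D^3\to\D$ with
\[
m(v,v,w)=m(v,w,v)=m(w,v,v)=v,
\]
obtained by identifying the disk with a square and taking the median in each coordinate.

Suppose that $\gamma,\gamma'\in F(\D\times\D)$ both have marginals $(\alpha,\beta)$. Write $\Delta:\D\to\D\times\D$ for the diagonal, and $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$ for the coordinates on $\D^6$. By Lemma~\ref{cones}(c), there is $\delta\in F(\D^6)$ whose images $[u,v]:=(u,v)_*\delta$ under pairs of maps $u,v:\D^6\to\D$ satisfy
\[
[x_i,x_j]=\Delta_*\alpha,\qquad [y_i,y_j]=\Delta_*\beta,\qquad
\bigl([x_i,y_j]\bigr)_{i,j}=
\begin{pmatrix}\gamma&\gamma&\gamma'\\ \gamma&\gamma'&\gamma\\ \gamma'&\gamma'&\gamma'\end{pmatrix}.
\]
For any $u:\D^6\to\D$ and $j\ne k$, we claim that
\[
[u,y_j]=[u,y_k]\quad\Longrightarrow\quad[u,m(y)]=[u,y_j].
\]
Indeed, replacing $y_k$ by $y_j$ in $(u,y_1,y_2,y_3)_*\delta\in F(\D^4)$ changes no marginal in one or two variables. By Lemma~\ref{cones}(c) it does not change the section, and applying $\mathrm{id}\times m$ proves the claim. The same rule holds for $m(x)$ in the first argument.

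Applied to the rows, the rule shows that the $[x_i,m(y)]$ are $\gamma,\gamma,\gamma'$. A second application gives $[m(x),m(y)]=\gamma$. Applied to the columns, it shows that the $[m(x),y_j]$ are $\gamma,\gamma',\gamma'$, and then that $[m(x),m(y)]=\gamma'$. Hence $\gamma=\gamma'$.
\end{proof}

Together with Theorem~\ref{main}, this answers~\cite[Problem~4.8]{FF}:

\begin{corollary}
The functor $\pCalg\to\Sh(\CHs)$ is an equivalence of categories.
\end{corollary}

\end{document}
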